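\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\dd}{\textup{d}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\SSS}{{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Peaked spherical surfaces and harmonic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed convex surfaces of Gaussian curvature $1$ with $n$ cone points, and the conformal structures given by their second fundamental forms. Prescribing this structure amounts to solving the Neumann problem of G\'alvez, Hauswirth and Mira for harmonic diffeomorphisms from a circular domain into the sphere. We attach a graph on $n$ vertices to each circular domain, using linear eigenvalue problems, and prove that the solutions obey Morse relations determined by this graph. Outside an explicit null set of domains, a solution exists whenever the graph is not a tree. Every tree, on the other hand, is the graph of an open set of domains with no solution. Finally, we show that for each $n\ge 3$ the conformal structure does not determine the surface.
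\end{abstract}
\maketitle

\section{Introduction}
A surface in $\real^3$ of constant Gaussian curvature $1$ is called a {\it spherical surface}. Its second fundamental form is definite, and so defines a conformal structure, the {\it extrinsic} one. The Gauss map is harmonic for this structure, and the surface is recovered from it by an integration.

Any spherical surface other than the round sphere runs into singularities when it is continued far enough. The local theory of these is well developed: the stable singularities were found in \cite{ishimach} and the generic bifurcations in \cite{BT}. Much less is known about the question behind \cite{spherical,BT}, namely what such surfaces are like in the large. The basic closed examples are the {\it peaked spheres}. These are the closed convex surfaces that are regular, with curvature $1$, except at $n\ge2$ cone points, called peaks.

It was shown by G\'alvez, Hauswirth and Mira \cite{GHM} that the extrinsic conformal structure of a peaked sphere is that of a sphere with $n$ round discs removed. The Gauss maps of peaked spheres are exactly the harmonic diffeomorphisms from such {\it circular domains} into $\SSS^2$ with zero normal derivative on the boundary. When $n=2$ the surfaces are rotational, and the annulus $r<|z|<R$ occurs if and only if $R/r>e^\pi$. When $n\ge 3$, both the peaked spheres and the conformal classes of circular domains depend on $3n-6$ parameters. This leads to two questions, left open in \cite{GHM}: which domains occur, and does the domain determine the surface? Related work treats harmonic diffeomorphisms onto punctured spheres \cite{AS1,AS2} and isometric immersions of metrics with two cone points \cite{Wei}. We know of no earlier existence or non-existence theorem for a prescribed domain with $n\ge3$.

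We prove here that the answer to the second question is no, and that the first is governed by a graph. For each pair of its boundary circles, a circular domain $\Omega$ is conformal to a slit flat cylinder of circumference $2\pi$ having these circles as its ends. We join the two circles by an edge when the first positive Neumann eigenvalue of the slit cylinder equals $1$, and call the resulting graph $G(\Omega)$. If $G(\Omega)$ is disconnected, then $\Omega$ is the conformal structure of a peaked sphere. The same holds if $G(\Omega)$ contains a cycle, provided that $\Omega$ avoids an explicit closed null set of {\it walls}. In particular, every circular domain containing a non-contractible ring with $R/r>e^\pi$ occurs (Theorem \ref{theo:exist}). No other graph guarantees existence, since every tree is the graph of an open set of domains that do not occur (Theorem \ref{theo:tree}). We do not decide the question for every domain whose graph is a tree; see Remark \ref{rem:final}.

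The existence theorem comes from a count. For generic $\Omega$ there are finitely many solutions, and each has Morse index $1$, $2$ or $3$. If $c_p$ of them have index $p$, and $\beta_0,\beta_1$ are the Betti numbers of $G(\Omega)$, then
\[
c_1\ge\beta_0-1,\qquad c_2\ge \beta_1+c_3,\qquad c_1-c_2+c_3=\beta_0-\beta_1-1
\]
(Theorem \ref{theo:count}). It follows that almost every domain with $n$ small holes is shared by at least $n-1$ non-congruent peaked spheres (Theorem \ref{theo:nonunique}).

In \S\ref{sec:indexone} we show that the Gauss maps of peaked spheres, together with one circle-valued map for each edge of $G(\Omega)$, are precisely the harmonic maps given by first Neumann eigenfunctions. This is a continuous analogue of results of Lov\'asz \cite{Lovasz} and Izmestiev \cite{Izm} on convex polytopes. It uses Cheng's nodal argument \cite{Cheng} and, as in \cite{Izm}, the quadratic inequality for mixed volumes. In \S\ref{sec:families} we let the domain vary, and find the domains without solutions.

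In \S\ref{sec:morse} we construct solutions by Morse theory. The difficulty is that a critical point of the energy need not be a diffeomorphism. We borrow from Karpukhin and Stern \cite{KS} the idea of using the Ginzburg--Landau approximation with a target sphere of large dimension, where a bound on the Morse index forces the components to be first eigenfunctions. They applied it to a single min-max level, in order to maximize an eigenvalue. Here we count all the critical points in a range of indices, by deforming the domain to one where they are known. The conclusions are drawn in \S\ref{sec:neumann}.

\section{Preliminaries}\label{sec:prelim}
A {\it circular domain} $\Omega$ is the complement in $\SSS^2$ of $n\ge2$ open round discs with disjoint closures. Its boundary circles are labelled $\Gamma_1,\dots,\Gamma_n$. With the centres and radii as coordinates, these domains form a connected analytic manifold $\mathcal C_n$ of dimension $3n$. By Koebe's theorem, every compact bordered Riemann surface of genus zero with $n$ boundary curves is conformal to one of them, and conformal maps between them are M\"obius transformations.

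We identify nearby domains by diffeomorphisms that depend analytically on the parameters and are M\"obius near each $\Gamma_j$. Unless stated otherwise, $\Omega$ carries the round metric. We write $z=x+iy$ for a local conformal coordinate, chosen at the boundary so that $\Omega=\{y\ge0\}$.

Call a smooth map $u:\Omega\to\SSS^m\subset\real^{m+1}$ a {\it Neumann map} if
\[
\Delta u+|\nabla u|^2u=0 \ \hbox{ in }\Omega,\qquad u_y=0\ \hbox{ on }\partial\Omega .
\]
These are the critical points of $E(u)=\int_\Omega|\nabla u|^2$ with no boundary constraint. A Neumann map extends by even reflection to an analytic harmonic map on the double of $\Omega$, which has genus $n-1$. Its Hopf differential
\[
\Phi=\left(|u_x|^2-|u_y|^2-2i\langle u_x,u_y\rangle\right)\dd z^2
\]
is holomorphic on the double, and equals $|u_x|^2\dd x^2$ along $\partial\Omega$. The second variation of $E$ is, up to a factor $2$,
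\begin{equation}\label{eq:second}
\int_\Omega|\nabla w|^2-|\nabla u|^2|w|^2,\qquad \langle w,u\rangle=0 .
\end{equation}
Its index is the {\it Morse index} of $u$, and its kernel consists of the {\it Jacobi fields}. We say that $u$ is {\it non-degenerate} if each Jacobi field is a rotation field $Au$, with $A$ skew-symmetric.

For a Neumann map $N:\Omega\to\SSS^2$, the system
\begin{equation}\label{eq:frontal}
f_x=N_y\times N,\qquad f_y=N\times N_x
\end{equation}
is integrable, and $f_x=0$ on the boundary. It therefore defines a single-valued map $f:\Omega\to\real^3$, the spherical frontal of $N$, which sends each $\Gamma_j$ to a point.

\begin{theorem}{\rm(\cite{GHM})}\label{theo:GHM}
{\rm(1)} The regular part of a peaked sphere with $n$ peaks, with its extrinsic conformal structure, is the interior of a domain $\Omega\in\mathcal C_n$. The Gauss map extends to a Neumann map $N$ on $\Omega$, and each $N|_{\Gamma_j}$ is a regular Jordan curve with nowhere zero geodesic curvature.

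{\rm(2)} Conversely, a Neumann map $N:\Omega\to\SSS^2$ that maps the interior of $\Omega$ diffeomorphically onto its image is the Gauss map of a peaked sphere with extrinsic conformal structure $\Omega$.
\end{theorem}

We call such a map $N$ a {\it solution} on $\Omega$, and we count solutions up to the action of $O(3)$. We may then assume that $N$ preserves orientation, so that it is the outer normal of the peaked sphere $f$ given by \eqref{eq:frontal}. The outer normals at the peak $f(\Gamma_j)$ form a convex disc $D_j$, bounded by $N(\Gamma_j)$ and contained in an open hemisphere. These discs and $N(\Omega)$ tile $\SSS^2$. Now $N_x\times N_y=f_x\times f_y$, and the integral of the latter is $\frac12\oint f\times\dd f=0$. Hence
\begin{equation}\label{eq:balance}
\sum_{j=1}^n\int_{D_j}p\,\dd A(p)=0 .
\end{equation}

\subsection{The spectral index}
For a bounded function $V\ge0$, set
\[
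Q_V(\psi)=\int_\Omega|\nabla\psi|^2-V\psi^2,\qquad \psi\in H^1(\Omega).
\]
Let $s(V)$ be the index of $Q_V$ and let $\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be its eigenvalues relative to the $L^2$ norm. By Rellich's theorem, they are continuous under variation of $\Omega$ and weak-$*$ convergence of $V$. If $V\not\equiv0$ then $Q_V(1)<0$, so $s(V)=1$ if and only if
\begin{equation}\label{eq:indexone}
Q_V(\psi)\ge0\quad\hbox{whenever}\quad\int_\Omega V\psi=0 .
\end{equation}

For a Neumann map $u$ we take $V=|\nabla u|^2$ and write $Q_u$ and $s(u)$. The number $s(u)$ is the {\it spectral index} of $u$, as in \cite{KS}. It is conformally invariant, as is $\ker Q_u$. The components of $u$ lie in $\ker Q_u$. Thus $s(u)=1$ if and only if $\lambda_1=0$, which is a closed condition.

\subsection{Needles and the graph of a domain}\label{sec:graph}
Given $i\ne j$, there is a conformal map $(\varphi,h)$ from the interior of $\Omega$ onto a flat cylinder $(\real/2\pi\Z)\times(0,L_{ij})$ with $n-2$ slits along circles $h=\hbox{constant}$, which takes $\Gamma_i$ and $\Gamma_j$ to the two ends (\cite[Chapter 6]{Ahlfors}). As $h$ is constant on each boundary circle,
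\[
u_{ij}=(\cos\varphi,\sin\varphi,0)
\]
is a Neumann map. Up to isometries, it is the only circle-valued Neumann map that winds once along $\Gamma_i$ and $\Gamma_j$ and not along the other circles. Its energy is $2\pi L_{ij}$ and its frontal is a segment of length $L_{ij}$. We call $u_{ij}$ a {\it needle}.

The graph $G(\Omega)$ has vertices $1,\dots,n$, and $ij$ is an edge when $s(u_{ij})=1$. On the slit cylinder, $Q_{u_{ij}}(\psi)=\int|\nabla\psi|^2-\psi^2$, so this means that the first positive Neumann eigenvalue is $1$. Its eigenspace contains $\cos\varphi$ and $\sin\varphi$. We say that $\Omega$ lies on a {\it wall} if this eigenspace has dimension greater than $2$ for some edge. By continuity of the eigenvalues, the walls form a closed set, and $G(\Omega)$ is locally constant on its complement. Testing \eqref{eq:indexone} with $\cos(\pi h/L_{ij})$ gives
\begin{equation}\label{eq:short}
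L_{ij}\le\pi\quad\hbox{for every edge $ij$ of }G(\Omega).
\end{equation}

\section{Harmonic maps of spectral index one}\label{sec:indexone}
We start by adapting the nodal argument of \cite{Cheng} to the boundary.

\begin{lemma}\label{lem:nodal}
Let $u$ be a Neumann map with $s(u)=1$, and let $0\ne\psi\in\ker Q_u$. Then:
\begin{enumerate}
\item $\psi$ and $\dd\psi$ do not both vanish at an interior point;
\item each $\psi|_{\Gamma_j}$ has at most two zeros, counted with multiplicity.
\end{enumerate}
In particular, $\dim\ker Q_u\le3$.
\end{lemma}

\begin{proof}
The function $\psi$ changes sign, as $\int|\nabla u|^2\psi=0$. It has only two nodal domains. Otherwise, a combination of its restrictions to two of them would give equality in \eqref{eq:indexone}, and so would be a non-zero element of $\ker Q_u$ vanishing on an open set.

Extend $\psi$ evenly to the double. At a zero of order $k$ its leading term is a harmonic polynomial, and $2k$ nodal arcs issue from the point, with $\psi$ changing sign across each. At a boundary point the leading term is even in $y$, so it is a multiple of ${\rm Re}\,z^k$. There $k$ is also the order of the zero of $\psi|_{\Gamma_j}$, and $k$ of the arcs enter $\Omega$.

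Collapse each boundary circle to a point, which turns $\Omega$ into a topological sphere. If (1) or (2) fails, some point of this sphere is surrounded by at least four sectors in which $\psi$ has alternating signs. Since $\{\psi>0\}$ is connected, there is a Jordan curve through this point, otherwise contained in $\{\psi>0\}$, that separates two of the negative sectors. This contradicts the connectedness of $\{\psi<0\}$.

Finally, (2) shows that an element of the kernel is determined by the $2$-jet of its restriction to $\Gamma_1$ at one point.
\end{proof}

\begin{theorem}\label{theo:class}
A Neumann map $u:\Omega\to\SSS^m$, $m\ge2$, has spectral index one if and only if, up to an isometry of $\SSS^m$, it is one of the following:
\begin{enumerate}
\item the Gauss map of a peaked sphere;
\item a needle $u_{ij}$, where $ij$ is an edge of $G(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
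Suppose that $s(u)=1$. Then $u$ is not constant, and by Lemma \ref{lem:nodal} its image spans a space of dimension $2$ or $3$.

In the first case write $u=(\cos\varphi,\sin\varphi)$, and apply the lemma to the functions $\sin(\varphi-c)$, $c\in\real$. By (1), $\dd\varphi$ has no interior zeros. On a circle with non-zero winding number, (2) shows that this number is $\pm1$ and that $\dd\varphi$ has no zeros. On a circle with winding number zero, (2) shows that a critical value of $\varphi$ is taken at only one point, with multiplicity two. The only zeros of $\dd\varphi$ on that circle are then the maximum and the minimum, and they are simple. The holomorphic form $\varphi_z\dd z$ has $2n-4$ zeros on the double, so exactly $n-2$ winding numbers vanish. Hence $u$ is a needle.

In the second case write $u=N:\Omega\to\SSS^2$. By (1), the vectors $N,N_x,N_y$ are independent at interior points, so $N$ is a local diffeomorphism there. By (2), every great circle meets $N|_{\Gamma_j}$ at most twice, counting multiplicity. Thus $N|_{\Gamma_j}$ is injective and $\det(N,N_x,N_{xx})\ne0$ along it, and this curve bounds a convex disc $D_j$. On $\Gamma_j$ we have $N_y=0$ and $N_{yy}\equiv-N_{xx}$ modulo $N$. Therefore the reflected map has a fold along $\Gamma_j$, and $N$ takes a collar of $\Gamma_j$ homeomorphically onto a collar of $\partial D_j$ lying outside $D_j$. Gluing the discs $D_j$ to $\Omega$, we extend $N$ to a local homeomorphism from a sphere to $\SSS^2$. This is a homeomorphism, so $N$ is a solution by Theorem \ref{theo:GHM}.

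Conversely, the maps in (2) have spectral index one by definition. Let $N$ be the outer Gauss map of a peaked sphere $f$, bounding a convex body $K$. We use the inequality
\begin{equation}\label{eq:AF}
\Vol(K,L,B)^2\ge\Vol(K,L,L)\Vol(K,B,B)
\end{equation}
for mixed volumes of convex bodies in $\real^3$ (\cite[Theorem 7.3.1]{Schneider}), with $B$ the unit ball. Let $L$ have smooth support function $\phi$, put $Y(p)=\nabla\phi(p)+\phi(p)p$ for $p\in\SSS^2$, and let $\psi=\phi\circ N$. Extend $f$ by the constant $f(\Gamma_j)$ on $D_j$, and regard $f$ and $Y$ as continuous, piecewise smooth maps on the sphere $\Omega\cup\bigcup D_j$. The support function of $K$ at $p$ is $\langle f,p\rangle$, so Stokes' theorem gives
\[
6\Vol(K,L,L)=2\int\langle f,Y_x\times Y_y\rangle\,\dd x\,\dd y
=\int_\Omega\langle Y,f_x\times Y_y+Y_x\times f_y\rangle\,\dd x\,\dd y .
\]
The derivatives of $f$ and $Y$ are orthogonal to $N$. By \eqref{eq:frontal}, the last integrand is therefore $\psi(\langle N_x,Y_x\rangle+\langle N_y,Y_y\rangle)$. As $\dd\psi=\langle Y,\dd N\rangle$, this equals $\psi(\Delta\psi+|\nabla N|^2\psi)$, and $\psi_y=0$ on the boundary. Hence
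\[
6\Vol(K,L,L)=-Q_N(\phi\circ N).
\]
Any smooth $\phi$ becomes a support function when a large constant is added. Polarizing the last identity and using \eqref{eq:AF}, we obtain \eqref{eq:indexone} for all $\psi$ of the form $\phi\circ N$.

These functions are dense in $H^1(\Omega)$. Indeed, let $(\sigma,t)$ be normal coordinates along $\partial D_j$, with $t$ the distance to $D_j$. Since $N$ has a fold, $\sigma\circ N$ and $\sqrt{t\circ N}$ are smooth coordinates on a collar of $\Gamma_j$. The smooth functions that are independent of the second coordinate near the boundary are dense in $H^1(\Omega)$, and they have the form $\phi\circ N$. So $s(N)=1$.
\end{proof}

\begin{proposition}\label{prop:compact}
{\rm(1)} A Neumann map of spectral index one has $E<8\pi$.

{\rm(2)} Suppose that $\Omega_k\to\Omega$ in $\mathcal C_n$ and that $u_k:\Omega_k\to\SSS^2$ are Neumann maps of spectral index one. Then a subsequence converges smoothly to a Neumann map of spectral index one. If the $u_k$ are solutions and $\Omega$ is not on a wall, the limit is a solution.
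\end{proposition}

\begin{proof}
(1) This is Hersch's argument \cite{Hersch}. There is a M\"obius transformation $g$ of $\SSS^2$ with $\int_\Omega|\nabla u|^2g=0$. Applying \eqref{eq:indexone} to the components of $g$ gives $E(u)\le\int_\Omega|\nabla g|^2=2\,{\rm Area}(g(\Omega))<8\pi$.

(2) Needles depend continuously on the domain, so we may assume that the $u_k$ are solutions. If their gradients are unbounded, rescale at a point where the gradient is largest. We get in the limit a non-constant harmonic map $v$ of finite energy, defined either on $\C$ or on a half-plane with the Neumann condition. After reflection, its Hopf differential is entire and integrable, hence zero.

In the half-plane case, $\dd v$ then vanishes along the boundary line and $v$ is constant, a contradiction. In the other case $v$ is a rational function of $z$ or $\bar z$, so its image contains $\SSS^2\setminus\{p\}$ for some $p$. By stability of the local degree, $u_k(\Omega_k)$ contains the complement of any given small cap about $p$ when $k$ is large. All the discs $D_j$ then lie in this cap, contradicting \eqref{eq:balance}.

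The gradients are thus bounded, and a subsequence converges smoothly. The limit has $\lambda_1=\lambda_2=\lambda_3=0$. So it has spectral index one, and it can be a needle only if $\Omega$ is on a wall.
\end{proof}

\section{Families of circular domains}\label{sec:families}
\subsection{Domains without solutions}

\begin{theorem}\label{theo:tree}
For every tree $T$ with vertices $1,\dots,n$, there is a non-empty open set of domains $\Omega\in\mathcal C_n$, not on a wall, such that $G(\Omega)=T$ and $\Omega$ is not the extrinsic conformal structure of any peaked sphere.
\end{theorem}

\begin{proof}
The set in question is open by Proposition \ref{prop:compact}, so one example is enough. Draw $n-1$ disjoint chords in a closed disc so that $T$ is the adjacency graph of the $n$ regions between them. Let $P$ be the disc with the end points of the chords removed. Give $P$ a conformal metric, smooth on the double, in which each end is a flat half-strip of width $1$. Cut the half-strips at length $\ell/2$ and join the two that belong to each chord, respecting orientation.

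The result $\Omega_\ell$ consists of a fixed compact core and a band $B_\alpha=[0,\ell]\times[0,1]$ for each edge $\alpha$ of $T$. It has genus zero and $n$ boundary curves, and the sides of $B_{ij}$ lie on $\Gamma_i$ and $\Gamma_j$. The needle $u_\alpha$ winds once along the loop through $B_\alpha$, and not along the loops through the other bands. We use the metric just described throughout this proof.

Let $\ell\to\infty$, and let $u:\Omega_\ell\to\SSS^2$ be either a sequence of Neumann maps of spectral index one, or the needles $u_\alpha$ for a fixed edge of $T$. We pass to subsequences freely. The curves $u|_{\Gamma_j}$ have bounded length. In the first case this follows from Lemma \ref{lem:nodal}(2) and Crofton's formula. In the second, $u_\alpha$ minimizes energy in its homotopy class of circle-valued maps, so $E(u_\alpha)\le4\pi^2/\ell$. The mean value inequality gives $\oint|\nabla u_\alpha|^2\le C/\ell$, and $\partial\Omega_\ell$ has length $O(\ell)$.

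\medskip
\noindent{\bf The Hopf differential.}
We claim that $M:=\sup|\Phi|=O(\ell^{-2})$. Fourier expansion on a doubled band gives
\begin{equation}\label{eq:band}
\Phi=\left(a_\alpha+O(Me^{-\pi d})\right)\dd z^2,
\end{equation}
where $a_\alpha$ is constant and $d$ is the distance to the core. The length bound, applied on the middle third of the band, gives $|a_\alpha|\le C\ell^{-2}+o(M)$.

If $\ell^2M\to\infty$, then $|\Phi|$ attains its maximum at a bounded distance from the core. So $\Phi/M$ converges to a non-zero holomorphic quadratic differential on the double of $P$, which is a punctured sphere. By \eqref{eq:band} the limit has at most simple poles at the punctures. It is non-negative along $\partial P$, whereas it would change sign at a simple pole. It is therefore holomorphic on the whole sphere, and hence zero. This contradiction proves the claim.

\medskip
\noindent{\bf The gradient.}
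Next we show that $M':=\sup|\nabla u|=O(\ell^{-1})$. For needles this is clear, as $|\nabla u|^2=|\Phi|$. For solutions, the rescaling argument of Proposition \ref{prop:compact} shows that $M'$ is bounded. Suppose that $\ell M'\to\infty$, and let $M'$ be attained at $p_\ell$. On a neighbourhood of $p_\ell$ of fixed size, large enough to reach the boundary, $(u-u(p_\ell))/M'$ converges smoothly to a non-constant map. The limit is a harmonic map into a plane or a sphere, with the Neumann condition and with zero Hopf differential. Its derivative vanishes along a boundary arc, so it is constant, a contradiction.

\medskip
\noindent{\bf The limit.}
Let $\bar u(x)$ be the mean of $u$ across $B_\alpha$. Since $|\Delta u|\le C\ell^{-2}$, we have $|\nabla(u-\bar u)|\le C(\ell^{-2}+\ell^{-1}e^{-\pi d})$ on the band. Together with \eqref{eq:band}, this shows that $\ell^2|\nabla u|^2$ converges to a constant $\omega_\alpha^2$, boundedly and locally uniformly in $t=x/\ell\in(0,1)$. The curves $\bar u(\ell t)$ converge to a solution $\gamma:[0,1]\to\SSS^2$ of $\gamma''+\omega_\alpha^2\gamma=0$. The oscillation of $u$ on the core tends to zero, so $\gamma(0)=\gamma(1)$. Hence $\omega_\alpha=2\pi d_\alpha$ for an integer $d_\alpha\ge0$.

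Consider the form
\[
q(\psi)=\sum_\alpha\int_0^1(\psi_\alpha')^2-4\pi^2d_\alpha^2\,\psi_\alpha^2\ \dd t
\]
on $H^1$ functions on a bouquet of $n-1$ loops of length $1$. Its eigenvalues $\hat\lambda_0,\hat\lambda_1,\dots$ are the limits of the numbers $\ell^2\lambda_j$ for $Q_u$, by the usual argument for thin domains (compare \cite{KZ}). For the upper bound, use test functions that are constant on the core and across the bands. For the lower bound, note that if $\int\psi^2=\ell$ and $\int|\nabla\psi|^2\le C/\ell$, then the means of $\psi$ across the bands are bounded in $H^1(0,1)$. By Poincar\'e's inequality they carry all the $L^2$ norm in the limit, and their limits agree at the vertex.

If one $d_\alpha$ equals $1$ and the others vanish, then $\hat\lambda_3>0$. Indeed, $q$ is then positive definite on the functions whose restriction to that loop is orthogonal to $1$, $\cos2\pi t$ and $\sin 2\pi t$. This applies to $u=u_\alpha$. So for large $\ell$ we have $s(u_\alpha)=1$ and $\dim\ker Q_{u_\alpha}=2$.

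Now suppose that $s(u)=1$, so that $\hat\lambda_1=0$. If all the $d_\alpha$ vanish, then $\hat\lambda_1>0$. If $\sum d_\alpha\ge2$, then $\hat\lambda_1<0$, because a loop with $d_\alpha\ge1$ supports $2d_\alpha-1$ negative directions that vanish at the vertex. So one $d_\alpha$ equals $1$ and the others vanish. Then $\dim\ker Q_u=2$ for large $\ell$, so $u$ is a needle, and its winding numbers show that it is $u_\alpha$. Thus $\Omega_\ell$ has the required properties for large $\ell$.
\end{proof}

\begin{remark}
Graphs with cycles also occur. Join two discs by three bands of length $\ell$, so that $n=3$. The argument above applies to each needle, and the limit has speeds $4\pi/3$, $2\pi/3$, $2\pi/3$ on the three edges. On functions that agree on the two slow edges, $q$ is a multiple of $\int(\psi')^2-\psi^2$ on a circle of length $2\pi$. On functions that are odd under the exchange of these edges, $q$ is positive definite. So $\hat\lambda_3>0$, and $G(\Omega)$ is a triangle for large $\ell$.
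\end{remark}

\subsection{Generic domains}
We call $\Omega$ {\it generic} if it is not on a wall and all solutions on $\Omega$ are non-degenerate.

\begin{proposition}\label{prop:generic}
The generic domains form an open set of full measure in $\mathcal C_n$. A generic domain has finitely many solutions, and each has Morse index $1$, $2$ or $3$.
\end{proposition}

\begin{proof}
The Fredholm form $Q_{u_{ij}}$ depends analytically on $\Omega$, so the condition $\dim\ker Q_{u_{ij}}\ge3$ defines an analytic subset of $\mathcal C_n$. It is a proper subset, by Theorem \ref{theo:tree} for a tree containing $ij$. Hence the walls have measure zero.

Let $N$ be a solution and $w$ a Jacobi field, and denote first variations in the direction $w$ by a dot. The quadratic differential $\dot\Phi$ is holomorphic, and real along the boundary. We claim that $\dot\Phi=0$ only if $w$ is a rotation field.

In a conformal coordinate put $V=|N_x|^2+|N_y|^2>0$ and $J=\det(N,N_x,N_y)\ge0$. Then
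\[
(V+2J)(V-2J)=|\Phi|^2,\qquad \Delta\log(V+2J)=-2J,
\]
the second identity being the Bochner formula of \cite{SY}. Suppose that $\dot\Phi=0$, and let $\zeta$ be the variation of $\log(V+2J)$, which is a function on $\Omega$. Varying the two identities gives
\[
\dot J=\tfrac12V\zeta,\qquad\dot V=2J\zeta,\qquad\Delta\zeta+V\zeta=0 .
\]
On the boundary $N_y=w_y=0$, so $J=\dot J=0$ and $\zeta=0$ there. If $\zeta\equiv0$, then the metric $\langle\dd N,\dd N\rangle$ has zero variation, and $w$ is a rotation field.

Suppose that $\zeta\not\equiv0$. If $\zeta$ changed sign, a combination of its positive and negative parts would give equality in \eqref{eq:indexone}. This would be a non-zero element of $\ker Q_N$ vanishing on the boundary, contrary to Lemma \ref{lem:nodal}. So $\zeta$ has one sign, and $\zeta_y$ is nowhere zero on $\Gamma_1$ by Hopf's lemma. If $\kappa$ is the geodesic curvature of $N|_{\Gamma_1}$, then
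\[
J_y=\det(N,N_x,N_{yy})=-\kappa V^{3/2}\quad\hbox{on }\Gamma_1 .
\]
Since $\dot V=0$ there, $w$ preserves the arc length of this curve, and $\dot\kappa$ is nowhere zero. The infinitesimal rotation $R$ of its Darboux frame satisfies $\dd R=\dot\kappa N\,\dd s$, so $\oint\dot\kappa N\,\dd s=0$. This is impossible for a curve in an open hemisphere, and the claim follows.

Now vary the domain, moving its boundary with normal velocity $\beta$. On each circle, $\beta$ can be any combination of $1,\cos\theta,\sin\theta$, with $\theta$ the angle along that circle. The derivative of $E$ with respect to the domain is given by the stress tensor ${\rm Re}\,\Phi$. Since ${\rm Re}\,\dot\Phi$ is divergence free, the mixed second derivative of $E$ in the directions $\beta$ and $w$ is, up to sign,
\[
\oint_{\partial\Omega}\beta\,\dot\Phi(\tau,\tau)\,\dd s,
\]
where $\tau$ is the unit tangent. If this vanishes for all $\beta$, then $\dot\Phi$ has at least four zeros on each circle, by the Sturm--Hurwitz theorem. A non-zero holomorphic quadratic differential on the double has only $4n-8$ zeros. So $\dot\Phi=0$, and $w$ is a rotation field.

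Thus, when $\Omega$ is allowed to vary, the cokernel of the linearized equation consists of the rotation fields alone. These impose no condition, because the tension field of any map is $L^2$-orthogonal to the rotation fields of that map. Moreover, Neumann maps close to a solution have $\lambda_4>0$ and three independent components, so they are solutions by Theorem \ref{theo:class}. By the implicit function theorem on a slice to the $O(3)$-action, the pairs $(\Omega,N)$ modulo $O(3)$ form a smooth manifold of dimension $3n$. The critical points of its projection to $\mathcal C_n$ are the degenerate solutions. Sard's theorem shows that almost every $\Omega$ is generic, and Proposition \ref{prop:compact} gives openness and finiteness.

The form \eqref{eq:second} is a restriction of the sum of three copies of $Q_N$, so its index is at most $3$. Its values on the three fields $e-\langle e,N\rangle N$, for $e$ in an orthonormal basis of $\real^3$, add up to zero. If the index were zero, these would be Jacobi fields. They are not rotation fields, so the index of a non-degenerate solution is at least $1$.
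\end{proof}

\section{Construction of peaked spheres by Morse theory}\label{sec:morse}
\subsection{The Ginzburg--Landau approximation}
On $H^1(\Omega,\real^{m+1})$ consider
\[
E_\eps(u)=\int_\Omega|\nabla u|^2+\frac{(1-|u|^2)^2}{2\eps^2}.
\]
This functional is smooth and coercive, and its gradient is a compact perturbation of an isomorphism. So it satisfies the Palais--Smale condition and has Fredholm Hessians. By Lyapunov--Schmidt reduction and Sard's theorem, almost all its values are regular. The critical points are the solutions of
\[
\Delta u+Vu=0,\qquad V=\eps^{-2}(1-|u|^2),
\]
with the Neumann condition, and $V\ge0$ by the maximum principle. Half the Hessian is
\begin{equation}\label{eq:hess}
\int_\Omega|\nabla w|^2-V|w|^2+2\eps^{-2}\langle u,w\rangle^2 .
\end{equation}
Compactness results of the following kind are known for fixed $m$; see \cite{LW,KS}. We give a proof, since we need constants independent of $m$.

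\begin{lemma}\label{lem:apriori}
Let $\mathcal K\subset\mathcal C_n$ be compact and let $b<8\pi$. There are constants $C$, $r_0$ and $\eps_0>0$, independent of $m$, with the following property. If $\Omega\in\mathcal K$, $\eps\le\eps_0$, and $u$ is a critical point with $E_\eps(u)\le b$, then $|\nabla u|\le C$, $V\le C$, and the image of $u$ spans a space of dimension at most $r_0$.
\end{lemma}

\begin{proof}
Put $M=\max(1,\sup|\nabla u|)$. If $|u|^2\le1/2$ somewhere, the potential term of $E_\eps$ is at least a fixed multiple of $(\eps M)^{-2}$. So $|u|^2>1/2$ when $\eps M$ is small. The maximum principle for
\[
-\eps^2\Delta V+2|u|^2V=2|\nabla u|^2
\]
then gives $V\le2M^2$. Since also $V\le\eps^{-2}$, the ratio $V/M^2$ is bounded in all cases.

Suppose that $M\to\infty$ along a sequence with $\eps\to0$, and rescale by $M$ at a maximum point of $|\nabla u|$. The rescaled maps are locally bounded in $C^{1,1/2}$, independently of $m$, as one sees by applying the scalar estimate to $\langle u,e\rangle$ for each unit vector $e$. Regard them as maps into $\ell^2$. Take a dense sequence of points in the limit domain, and rotate the maps so that the value at the $j$th point lies in $\real^j$. A subsequence then converges locally in $C^1$ to a non-constant map $v$, with $|v|\le1$ and energy at most $b$. It is defined on $\C$ or on a half-plane, and in the latter case we extend it by even reflection.

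If $\eps M\to\infty$, then $v$ is a bounded harmonic function, hence constant. If $\eps M$ has a finite positive limit, then $v$ is an entire Ginzburg--Landau solution of finite energy. Pohozaev's identity gives $\int(1-|v|^2)^2=0$, and again $v$ is harmonic and constant. So $\eps M\to0$, and $v$ is a harmonic map into the unit sphere of $\ell^2$. Its Hopf differential is entire and integrable, so $v$ is conformal. In the half-plane case $\dd v=0$ on the boundary line, and $v$ is constant by unique continuation.

It remains to check the classical bound $E(v)\ge8\pi$ on $\C$ for this target. Put $\chi=1-\langle v,v(0)\rangle$. Then $\Delta\chi=|\nabla v|^2(1-\chi)$, and conformality gives $|\nabla\chi|^2\le\frac12|\nabla v|^2\chi(2-\chi)$. Thus $\Delta\log\chi\ge-\frac12|\nabla v|^2$ where $\chi>0$. As $\chi=O(|z|^2)$ at the origin, the function
\[
\log\frac{\chi(z)}{|z|^2}+\frac1{4\pi}\int_\C\log\frac{|z-z'|}{1+|z'|}\,|\nabla v(z')|^2\,\dd A(z')
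\]
extends subharmonically to $\C$. For large $|z|$ it is at most $(E(v)/4\pi-2)\log|z|+O(1)$. Since $E(v)\le b<8\pi$, the maximum principle forces $\chi\equiv0$, a contradiction.

So $M$ and $V$ are bounded by some $C$. The components of $u$ lie in $\ker Q_V$, whose dimension is at most the number of Neumann eigenvalues of $\Omega$ in $[0,C]$.
\end{proof}

For fixed $m$ and $\eps\to0$, it follows that such critical points have a subsequence converging in $C^1$ to a Neumann map $u$. The energies converge, and $V\to|\nabla u|^2$ weak-$*$. If $s(V)=1$ along the sequence, then $\lambda_1=0$ throughout, and so $s(u)=1$.

\begin{lemma}\label{lem:persist}
Let $u:\Omega\to\SSS^m$ be a non-degenerate Neumann map whose components span $\ker Q_u$. For small $\eps$ there are critical points $u_\eps$ of $E_\eps$, tending to $u$ in $C^1$, such that:
\begin{enumerate}
\item the $O(m+1)$-orbit of $u_\eps$ is a non-degenerate critical manifold, diffeomorphic to the orbit of $u$ and with the same Morse index;
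\item any sequence of critical points as in Lemma \ref{lem:apriori} that tends to $u$ in $C^1$, with $\eps\to0$, eventually lies on these orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the image of $u$ span $\real^r$. By convergence of the eigenvalues, the maps in (2) eventually span spaces of dimension exactly $r$. After small rotations they take values in $\real^r$ and lie in the slice
\[
\Sigma=\Big\{v\in C^1(\Omega,\real^r):\int\langle v,Au\rangle=0\hbox{ for all }A\in\mathfrak{so}(r)\Big\}.
\]
For $v$ near $u$ and $\eps\ge0$, define $V_\eps(v)$ by
\[
(2|v|^2+\eps^2-\eps^2\Delta)V_\eps(v)=2|\nabla v|^2+1-|v|^2,
\]
with the Neumann condition if $\eps>0$. For $(v,A)\in\Sigma\times\mathfrak{so}(r)$, consider the equation
\[
F_\eps(v,A):=v-(1-\Delta)^{-1}\big(v+V_\eps(v)v+Av\big)=0
\]
in $C^1$, where the inverse is taken with the Neumann condition. If it holds, then $Z=|v|^2-1+\eps^2V_\eps(v)$ satisfies $\Delta Z=Z$ and the Neumann condition, so $Z=0$. Pairing $\Delta v+V_\eps(v)v+Av=0$ with $Av$ gives $A=0$. The zeros of $F_\eps$ near $(u,0)$ are thus exactly the critical points of $E_\eps$ in $\Sigma$, or the Neumann maps if $\eps=0$.

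The operator $DF_0(u,0)$ is Fredholm of index zero. The linearized form of the argument just given shows that an element $(w,A)$ of its kernel has $A=0$ and $w$ a Jacobi field. By non-degeneracy, $DF_0(u,0)$ is invertible.

By the maximum principle, $V_\eps:C^1\to L^\infty$ and its first two derivatives are bounded near $u$, uniformly in $\eps$. At $v=u$, the map $V_\eps$ and its derivative are expressed through $R_\eps=(2+\eps^2-\eps^2\Delta)^{-1}$. These operators are symmetric and tend strongly to $1/2$ on each $L^p$, $1<p<\infty$. Hence $(R_\eps-1/2)g_\eps\to0$ weakly in $L^4$ for any bounded family $g_\eps$. Since $(1-\Delta)^{-1}:L^4\to C^1$ is compact, we get $F_\eps(u,0)\to0$ and $DF_\eps(u,0)\to DF_0(u,0)$ in norm. The contraction principle now gives a unique zero $(u_\eps,0)$ in a fixed neighbourhood of $(u,0)$, and $u_\eps\to u$. This proves (2).

The eigenvalues of \eqref{eq:hess} at $u_\eps$, on $\real^{m+1}$-valued fields, converge to those of \eqref{eq:second}. The upper bound follows by projecting test fields orthogonally to $u_\eps$. The lower bound follows from Rellich's theorem, as the last term of \eqref{eq:hess} forces limits to be orthogonal to $u$. The nullity of $u_\eps$ is at least the dimension of its orbit, which is the nullity of $u$. So the nullities and the indices agree, and (1) follows.
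\end{proof}

\subsection{The Morse relations}
Homology is taken with coefficients in $\Z_2$. We use two standard facts about smooth functionals on a Hilbert space with Fredholm Hessians and the Palais--Smale condition; see \cite{Chang,MP}.

First, a connected non-degenerate critical manifold $Z$ of index $i$ contributes a summand $H_{q-i}(Z)$ to the $q$th relative homology across its level. An $i$-disc through a point of $Z$, on which the functional has a strict non-degenerate maximum at that point, represents the generator for $q=i$.

Second, an isolated compact set of critical points of index at least $i$ can be replaced by finitely many non-degenerate critical points of index at least $i$. This is done by an arbitrarily $C^2$-small perturbation supported near the set.

For a generic domain, let $c_p$ be the number of solutions of Morse index $p$, and let $k$ be the number of edges of $G(\Omega)$. Let $\be_1,\dots,\be_n$ be the standard basis of $\Z_2^n$.

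\begin{proposition}\label{prop:morse}
Let $\mathcal K\subset\mathcal C_n$ be compact. There is $\delta>0$ such that the following hold for every generic $\Omega\in\mathcal K$.

{\rm(1)} $k+c_1-c_2+c_3=n-1$.

{\rm(2)} A vector in $\Z_2^n$ can be assigned to each edge of $G(\Omega)$ and to each solution of Morse index $1$, so that these vectors span a space of dimension at least $n-1$. The vector is $\be_i+\be_j$ for the edge $ij$, and also for any solution within $C^1$-distance $\delta$ of the needle $u_{ij}$.
\end{proposition}

\begin{proof}
Enlarge $\mathcal K$ so that it is connected and contains a domain $\Omega_*$ given by Theorem \ref{theo:tree}. By Proposition \ref{prop:compact}, we can fix $a<b<8\pi$ such that the supremum of the energies of the maps of spectral index one over $\mathcal K$ is less than $a$. Take $r_0\ge3$ from Lemma \ref{lem:apriori}, and fix $m$ with
\[
2(m+1-r_0)\ge m+4 .
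\]
The parameter $\eps$ will be chosen last, and small. Write $X^c=X^c_\Omega=\{E_\eps\le c\}$.

Consider a critical point $u\in X^b$. If $s(V)=0$, then $V=0$ and $u$ is a constant unit vector. These constants form a non-degenerate critical manifold $\SSS^m$ of index zero. If $s(V)\ge2$, call $u$ {\it negligible}. For a unit vector $e$ orthogonal to the image of $u$, the form \eqref{eq:hess} takes the value $Q_V(\psi)$ on $\psi e$. A negligible point therefore has Morse index at least $m+4$, and does not affect homology in degrees at most $m+2$. By the observation after Lemma \ref{lem:apriori}, for small $\eps$ and all $\Omega\in\mathcal K$, every critical point with value in $[a,b]$ is negligible.

\medskip
\noindent{\bf Degrees along the boundary circles.}
Let $\gamma_l\subset\Omega$ be the circle at a small fixed distance from $\Gamma_l$. For $p\in\gamma_l$, let $g_p$ be the M\"obius dilation that fixes $\pm p$ and expands at $p$ by a large factor $\Lambda$. Let $\mu_p$ be the restriction of $g_p^*\dd A$ to $\Omega$, normalized to have mass one. Fix $b'\in(b,8\pi)$. For large $\Lambda$ we have, uniformly in $p$ and $\Omega\in\mathcal K$,
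\begin{equation}\label{eq:poincare}
\int_\Omega|\nabla\psi|^2\ge b'\int\psi^2\dd\mu_p\quad\hbox{whenever}\quad\int\psi\,\dd\mu_p=0 .
\end{equation}
To see this, take a sequence of counterexamples with $\Lambda\to\infty$ and $\int\psi^2\dd\mu_p=1$. Extend them to $\SSS^2$ with bounded Dirichlet integral, and compose with $g_p^{-1}$. The holes of $g_p(\Omega)$ shrink to a point. A weak $H^1$ limit therefore has mean zero, mean square $1$ and Dirichlet integral at most $b'<8\pi$. This contradicts the fact that the first positive eigenvalue of $\SSS^2$ is $2$.

Fix such a $\Lambda$. On $X^b$ we have $\int|u|^2\dd\mu_p=1+O(\eps)$, so \eqref{eq:poincare} shows that $\int u\,\dd\mu_p\ne0$ for small $\eps$. Normalizing this vector gives a continuous map
\[
\Theta_l:X^b\times\gamma_l\to\SSS^m .
\]
For $c\le b$, define $\deg:H_{m-1}(X^c)\to\Z_2^n$ by letting the $l$th entry of $\deg z$ be the image of $z\times[\gamma_l]$ in $H_m(\SSS^m)=\Z_2$.

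\medskip
\noindent{\bf Independence of the domain.}
For a regular value $c\in(a,b)$, put
\[
\chi(\Omega)=\dim H_{m-1}(X^c)-\dim H_m(X^c)+\dim H_{m+1}(X^c),\qquad W(\Omega)=\deg H_{m-1}(X^c).
\]
The inclusions between such sublevel sets are isomorphisms in these degrees, so neither depends on $c$. If $\Omega'\in\mathcal K$ is close to $\Omega$, the ratio of the two functionals is uniformly close to $1$. We can then choose regular values in $(a,b)$ with
\[
X_\Omega^{a_1}\subset X_{\Omega'}^{a_2}\subset X_\Omega^{a_3}\subset X_{\Omega'}^{a_4}.
\]
Both composites of consecutive inclusions are isomorphisms in the relevant degrees, hence so is each inclusion. The maps $\Theta_l$ for $\Omega$ and $\Omega'$ are uniformly close on $X_\Omega^{a_1}$, so they are homotopic. Thus $\chi$ and $W$ are locally constant, and therefore constant on $\mathcal K$.

\medskip
\noindent{\bf The critical orbits.}
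Let $\Omega$ be generic. Suppose that the image of a map $u$ of spectral index one spans $\real^r$. The second variation of $u$ in $\SSS^m$ is the sum of its second variation in $\SSS^{r-1}$ and $m+1-r$ copies of $Q_u$. The components of $u$ span $\ker Q_u$: for solutions by Lemma \ref{lem:nodal}, and for needles because $\Omega$ is not on a wall. For a needle, the second variation in $\SSS^1$ is the Dirichlet integral. So $u$ is non-degenerate in $\SSS^m$. Its Morse index there is $m-1$ for a needle, and $m-2+p$ for a solution of index $p$.

By Theorem \ref{theo:class} and Lemma \ref{lem:persist}, for small $\eps$ the critical points in $X^b$ that are neither constant nor negligible form one non-degenerate orbit for each edge and one for each solution, with these indices. Each orbit is a Stiefel manifold of $r$-frames in $\real^{m+1}$. It is connected and has no reduced homology in degrees below $m-2$. In degrees at most $m+2$, it therefore contributes just one generator, in the degree of its index.

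Including the constants, the numbers of generators in degrees $m-2,\dots,m+2$ are $0$, $k+c_1$, $1+c_2$, $c_3$, $0$. Hence
\[
\chi(\Omega)=k+c_1-(1+c_2)+c_3 .
\]
For $\Omega_*$ we have $k=n-1$ and $c_1=c_2=c_3=0$. This proves (1).

As there are no generators in degree $m-2$, each generator in degree $m-1$ lifts to an absolute class of the sublevel set just above its level. For any choice of these lifts, their images span $H_{m-1}(X^c)$. Assign to each orbit of index $m-1$ the degree of its lift. These vectors span $W(\Omega)$.

\medskip
\noindent{\bf Orbits near a needle.}
Let $u$ be a point of an orbit of index $m-1$, within $C^1$-distance $2\delta$ of $u_{ij}$. We construct a lift of degree $\be_i+\be_j$. Write $\real^{m+1}=\real^2\oplus\real^{m-1}$, with $u_{ij}$ taking values in $\real^2$, and write $u=\rho v$ with $0<\rho\le1$ and $|v|=1$. On the hemisphere $\{(t,\xi)\in\real\times\real^{m-1}:t^2+|\xi|^2=1,\ t\ge0\}$, define
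\[
v_\xi=\frac{tv+\xi}{|tv+\xi|},\qquad\rho_\xi=\sqrt{1-t^2(1-\rho^2)},\qquad u_\xi=\rho_\xi v_\xi .
\]
Then $u_0=u$, and $u_\xi$ is the constant $\xi$ when $t=0$. Moreover,
\[
E_\eps(u_\xi)=\int|\nabla\rho_\xi|^2+t^4\int\frac{(1-\rho^2)^2}{2\eps^2}+\int\rho_\xi^2|\nabla v_\xi|^2 .
\]
Since $\nabla\rho_\xi=t^2(\rho/\rho_\xi)\nabla\rho$ and $\rho\le\rho_\xi$, the first two terms are largest at $\xi=0$. The sum is critical there, so the third term is too. For small $\delta$, independently of $\eps$ and of $\Omega\in\mathcal K$, the third term is $C^2$-close on the hemisphere to $t^2E(u_{ij})$. It follows that $E_\eps(u_\xi)$ has a strict, non-degenerate global maximum at $\xi=0$. This remains true after a small enough perturbation at the negligible points.

Complete the family to a cycle $\SSS^{m-1}\to X^b$ by taking the constant maps $(|t|,0,\xi)$ for $t\le0$. This cycle is a lift of the generator belonging to $u$. If $\Lambda$ was chosen large and $\delta$ is small, then $\Theta_l(u_\xi,p)$ is uniformly close to $(tu_{ij}(p),\xi)$. On the lower hemisphere, $\Theta_l$ does not depend on $p$. The degree of the resulting map $\SSS^{m-1}\times\gamma_l\to\SSS^m$ is thus the winding number of $u_{ij}$ along $\gamma_l$, modulo $2$. So the lift has degree $\be_i+\be_j$.

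Applying this to the edges of the tree $G(\Omega_*)$ gives $\dim W(\Omega)=\dim W(\Omega_*)\ge n-1$, which completes the proof of (2).
\end{proof}

\section{The Neumann problem for harmonic diffeomorphisms}\label{sec:neumann}
We can now prove the main results.

\begin{theorem}\label{theo:count}
Let $\Omega$ be a generic circular domain whose graph has $\beta_0$ components and $\beta_1$ independent cycles. Then the numbers $c_p$ of solutions of Morse index $p$ satisfy
\[
c_1\ge\beta_0-1,\qquad c_2\ge\beta_1+c_3,\qquad c_1-c_2+c_3=\beta_0-\beta_1-1 .
\]
In particular, the number of solutions is at least $\beta_0+\beta_1-1$, and has the same parity.
\end{theorem}

\begin{proof}
The equality is Proposition \ref{prop:morse}(1), since $k=n-\beta_0+\beta_1$. The vectors $\be_i+\be_j$ of the edges span a space of dimension $n-\beta_0$. So Proposition \ref{prop:morse}(2) gives $n-\beta_0+c_1\ge n-1$, which is the first inequality. The second follows from the first and the equality.
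\end{proof}

\begin{theorem}\label{theo:exist}
A circular domain $\Omega$ is the extrinsic conformal structure of a peaked sphere in each of the following cases:
\begin{enumerate}
\item $G(\Omega)$ is disconnected;
\item $G(\Omega)$ contains a cycle and $\Omega$ is not on a wall;
\item $\Omega$ contains a non-contractible ring conformal to $r<|z|<R$, with $R/r>e^\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:generic}, there are generic domains $\Omega_\nu\to\Omega$.

(1) Suppose that $\Omega$ has no solution. By Proposition \ref{prop:compact} and Theorem \ref{theo:class}, for large $\nu$ we have $G(\Omega_\nu)\subset G(\Omega)$, and every solution on $\Omega_\nu$ is, up to $O(3)$, as close as we like to a needle $u_{ij}$ with $ij$ an edge of $G(\Omega)$. Proposition \ref{prop:morse}(2) then shows that the vectors $\be_i+\be_j$ of these edges span a space of dimension $n-1$. So $G(\Omega)$ is connected.

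(2) Here $G(\Omega_\nu)=G(\Omega)$ for large $\nu$, so $\Omega_\nu$ has a solution by Theorem \ref{theo:count}. By Proposition \ref{prop:compact}, a subsequence converges to a solution on $\Omega$.

(3) The ring divides the boundary circles into two non-empty groups. If $i$ and $j$ are in different groups, then $u_{ij}$ winds once around the ring, so
\[
2\pi L_{ij}=E(u_{ij})\ge2\pi\log(R/r)>2\pi^2 .
\]
By \eqref{eq:short}, no edge joins the two groups, and (1) applies.
\end{proof}

\begin{theorem}\label{theo:nonunique}
Let $n\ge3$. Almost every circular domain with $L_{ij}>\pi$ for all $i\ne j$ is the extrinsic conformal structure of at least $n-1$ pairwise non-congruent peaked spheres. The condition on the $L_{ij}$ is open, and it holds for given distinct centres whenever the discs are small enough.
\end{theorem}

\begin{proof}
The last statement follows from the continuity of $L_{ij}$ and the estimate in the proof of Theorem \ref{theo:exist}(3). By \eqref{eq:short}, the graph of such a domain has no edges. If the domain is generic, Theorem \ref{theo:count} gives at least $n-1$ solutions.

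A congruence between two of the corresponding surfaces induces a conformal or anticonformal automorphism of $\Omega$, which extends to $\SSS^2$. If this automorphism is the identity, the two solutions agree up to $O(3)$. For almost every $\Omega$, the inversive distances between the boundary circles are distinct, so an automorphism preserves each circle. It then fixes the corresponding vectors in Minkowski $4$-space. For $n\ge4$ and circles in general position these vectors span, and the automorphism is the identity.

For $n=3$ there is one other possibility, the inversion in the common orthogonal circle. But every sphere with three peaks has an orientation-reversing symmetry that fixes the peaks. Indeed, a conformal metric of curvature $1$ on the Riemann sphere with three given cone points and given angles less than $2\pi$ is unique \cite{LT}, and so is invariant under reflection in the circle through these points. An intrinsic isometry of a closed convex surface extends to $\real^3$ \cite{Pogorelov}. Composing the congruence with this symmetry, we may again assume that the induced automorphism is the identity.
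\end{proof}

\begin{remark}\label{rem:final}
(1) For $n=2$ there are no slits. The graph is a tree exactly when $R/r\le e^\pi$, and the wall is $R/r=e^\pi$. Theorem \ref{theo:exist} then gives precisely the range found in \cite{GHM}, so the constant in part (3) is sharp.

(2) The automorphisms of a tree with at least three vertices do not act transitively on the vertices. So a domain with $n\ge3$ whose symmetries permute the boundary circles transitively has a solution, provided that it is not on a wall.

(3) Off the walls, Theorems \ref{theo:tree} and \ref{theo:exist} determine exactly which graphs force existence. They do not give a necessary and sufficient condition on the domain itself. When $G(\Omega)$ is a tree and $\Omega$ is generic, Theorem \ref{theo:count} says that $c_2=c_1+c_3$, so the solutions come in pairs, and we do not claim that such pairs are always absent. We also leave open the case of a domain on a wall whose graph is connected.
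\end{remark}

\end{document}
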